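\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amscd,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Lim}{\lim\nolimits}
\newcommand{\derlim}{\lim\nolimits^1}
\newcommand{\derlimfg}{\lim\nolimits^1_{\mathrm{fg}}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Lim colim versus colim lim via a change of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov proved that the natural map $\colim\,\lim\to\lim\,\colim$ is surjective in the
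homology of coronated polyhedra and in the cohomology of locally compact separable
metrizable spaces, and that its kernel has the form $\derlim/\derlimfg$.
We give a short proof of this theorem.

The two formulas for the kernel were originally obtained by two different geometric
constructions. We show that both are formal consequences of surjectivity with
coefficients in $\Zh/\Z$. Surjectivity itself is proved directly, with singular chains
and Alexander--Spanier cochains.
\end{abstract}

\maketitle

\section{Introduction}

A metrizable space $X$ can be approximated from the inside by compacta and from the outside
by polyhedra. Doing both, one arrives at finite polyhedra, but the resulting (co)homology
groups depend on the order of the two steps. They are compared by natural homomorphisms
\[\tau_n\colon pH_n(X)\to qH_n(X),\qquad \tau^n\colon pH^n(X)\to qH^n(X),\]
each going from a direct limit of inverse limits to an inverse limit of direct limits
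(see \S\ref{quasi}). The group $qH_n$ is the classical \v Cech homology, and $pH_n$ is its
compactly supported version. Examples of Alexandroff and Mishchenko show that $\tau_n$ can
have a kernel and a cokernel; see \cite[\S3.1]{M1}.

Melikhov \cite{M1} determined these for two classes of spaces.
A \emph{local compactum} is a locally compact separable metrizable space.
A metrizable space $X$ is a \emph{coronated polyhedron} (a \emph{coronated ANR}) if
$X\setminus K$ is a polyhedron (an ANR) for some compact $K\subset X$. Polyhedra carry the
metric topology, so they are ANRs. For a tower $G$ of abelian groups, $\derlimfg G$ is the
direct limit of the groups $\derlim F$ over the subtowers $F\subset G$ with finitely
generated terms. It is a subgroup of $\derlim G$ (Lemma \ref{fg}).

\begin{maintheorem}[Melikhov]\label{main}
(1) Let $X$ be a coronated polyhedron, or more generally a coronated ANR, with an ANR
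expansion $(P_\beta)$. Then $\tau_n$ is surjective and
\[\ker\tau_n\simeq\derlim H_{n+1}(P_\beta)\big/\derlimfg H_{n+1}(P_\beta).\]

(2) Let $X$ be a local compactum, and let $K_\alpha$ be its compact subsets.
Then $\tau^n$ is surjective and
\[\ker\tau^n\simeq\derlim H^{n-1}(K_\alpha)\big/\derlimfg H^{n-1}(K_\alpha).\]
\end{maintheorem}

Both inverse systems are pro-isomorphic to towers, and $\derlim$, $\derlimfg$ can be computed
from any such tower. In particular one may use, as in \cite{M1}, any sequential ANR
resolution of $X$ in (1) and any exhaustion of $X$ by compacta in (2).

\subsection{Earlier work}
The proof in \cite[\S\S3.4--3.7]{M1}, which is the only one we know of, has two stages.
The first obtains the surjectivity of $\tau$, and presents $\ker\tau$ as a quotient of
$\derlim$, by comparing two Milnor-type short exact sequences. For local compacta the
sequence needed is Petkova's \cite{Pe}. For coronated polyhedra it is a main result of
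\cite{M2}, and rests on the theory of their resolutions developed there.

The second stage identifies the subgroup being factored out with $\derlimfg$. To this end
every finitely generated subtower is realized geometrically, by an induction along the
tower. In cohomology this involves staircase subsets of a mapping telescope and a pullback
lemma for cochains. In homology it involves a separate construction in a special
(``pre-compactohedral'') resolution.

\subsection{The present proof}
We remove the second stage. Let $G$ be either of the two towers and let $I\subset\derlim G$
be the subgroup being factored out. The coefficient sequence $0\to\Z\to\Zh\to\Zh/\Z\to0$
gives a homomorphism $\delta\colon\lim(G\otimes\Zh/\Z)\to\derlim G$, and
\[I\ \subset\ \derlimfg G\ \subset\ \im\delta\ \subset\ I.\]
The first inclusion holds because finite polyhedra have finitely generated (co)homology,
and the second because $\Zh$ is compact. The third follows from the surjectivity of $\tau$
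with coefficients in $\Zh/\Z$, which the first stage already provides. This is
\S\S\ref{derived}--\ref{kernel}.

We also prove the first stage directly (\S\ref{surjectivity}), with no use of resolutions
or of Steenrod--Sitnikov homology. Thus no result of \cite{M1}, \cite{M2} or \cite{Pe} is
assumed, and only textbook facts are quoted.

Several ideas are borrowed. The comparison of two short exact sequences, the functor
$\derlimfg$ and its embedding in $\derlim$ come from \cite{M1}. Interchanging the two limits
on the level of chains, as in Lemma \ref{interchange}, is in the spirit of \cite{M3}.
Killing $\derlim$ by profinite completion, and the resulting use of $\Zh/\Z$, are classical
in the theory of phantom maps; see \cite{Su}, \cite{Mc}.

\section{Background}

\subsection{Towers}
All groups are abelian. A \emph{tower} is an inverse sequence
$G=(\dots\xrightarrow{p}G_2\xrightarrow{p}G_1)$. The groups $\lim G$ and $\derlim G$ are the
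kernel and the cokernel of the map
\[\textstyle\Delta\colon\prod G_i\to\prod G_i,\qquad (g_i)\mapsto(g_i-pg_{i+1}).\]
A short exact sequence of towers gives a natural six-term exact sequence of $\lim$ and
$\derlim$. If the bonding maps are surjective, then $\derlim G=0$. We will use Milnor's
sequence in its algebraic form \cite[Theorem 3.5.8]{We}.

\begin{theorem}\label{milnor}
A tower $C$ of chain complexes with surjective bonding maps has a natural short exact sequence
\[0\to\derlim H_{n+1}(C_i)\to H_n(\lim C)\to\lim H_n(C_i)\to0.\]
For cochain complexes the same holds with $H^{n-1}$ and $H^n$ in place of $H_{n+1}$ and $H_n$.
\end{theorem}

A \emph{pro-morphism} $(F_\alpha)\to(G_\beta)$ of inverse systems is an element of
$\Lim_\beta\colim_\alpha\Hom(F_\alpha,G_\beta)$. A pro-morphism of towers is given by a
levelwise morphism once the source is replaced by a subsequence. Both $\lim$ and $\derlim$
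are functorial in pro-morphisms \cite[\S15]{Ma}. We say that an inverse system is of
\emph{finite type} if it is pro-isomorphic to a tower of finitely generated groups.

\subsection{Expansions}
For ANR expansions and the following standard facts see \cite[Chapter I, \S\S3--6]{MS}.
An ANR expansion of $X$ is unique up to isomorphism in the pro-homotopy category, and is
functorial in homotopy classes of maps. Examples are the nerves of the open covers of $X$,
any ANR resolution of $X$, and the open neighborhoods of $X$ in any ANR containing it.
Every compactum has an expansion which is a sequence of compact polyhedra. Every metrizable
space embeds as a closed subset in a convex subset of a normed space. Such convex sets are
ANRs, and so are open subsets of ANRs.

\subsection{Quasi- and pseudo-(co)homology}\label{quasi}
We follow the notation of \cite{M1}. Homology $H_n$ is singular, and cohomology $H^n$ is
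\v Cech. Let $(P_\beta)$ be an ANR expansion of $X$, so that
$H^n(X)=\colim H^n(P_\beta)$, and let $K$ range over the compact subsets of $X$.
For $k=0,1$ put
\begin{align*}
q^kH_n(X)&=\Lim^k_\beta H_n(P_\beta), & p^kH_n(X)&=\colim_K q^kH_n(K),\\
q^kH^n(X)&=\Lim^k_K H^n(K), & p^kH^n(X)&=\colim_\beta q^kH^n(P_\beta).
\end{align*}
The superscript $k=0$ is omitted. The functors $q^kH$ are homotopy invariant, so the choice
of the expansion does not matter. The maps $K\to X$ and $X\to P_\beta$ induce homomorphisms
$p^kH\to q^kH$, which for $k=0$ are $\tau_n$ and $\tau^n$. All this makes sense with any
coefficient group.

An \emph{exhaustion} of a local compactum is a sequence of compact subsets
$K_i\subset\Int K_{i+1}$ that covers it. An exhaustion is cofinal among the compact subsets.

\section{Alexandroff's homomorphism}

\subsection{Surjectivity of \texorpdfstring{$\tau$}{tau}}\label{surjectivity}

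In this subsection the coefficient group is arbitrary and is suppressed from the notation.

\begin{theorem}\label{four}
(a) For a local compactum $X$ there is an exact sequence
\[0\to p^1H^{n-1}(X)\to q^1H^{n-1}(X)\to pH^n(X)\xrightarrow{\tau^n}qH^n(X)\to0.\]

(b) For a coronated ANR $X$ the inverse systems $H_n(P_\beta)$ are pro-isomorphic to towers,
and there is an exact sequence
\[0\to p^1H_{n+1}(X)\to q^1H_{n+1}(X)\to pH_n(X)\xrightarrow{\tau_n}qH_n(X)\to0.\]
\end{theorem}

By the snake lemma, it suffices in each case to find a commutative diagram with exact rows
\begin{equation}\label{ladder}
\begin{CD}
0@>>>p^1H@>>>E@>>>pH@>>>0\\
@.@VVV@VV{\simeq}V@VV{\tau}V@.\\
0@>>>q^1H@>>>E'@>>>qH@>>>0,
\end{CD}
\end{equation}
whose outer terms have the appropriate degrees and whose outer vertical maps are the natural ones.

\begin{proof}[Proof of (a)]
The \v Cech cohomology of a metrizable space $Y$ is computed by the Alexander--Spanier
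complex $C^*(Y)$ \cite[Chapter 6]{Sp}. Its $k$-cochains are all functions on $Y^{k+1}$,
modulo those that vanish near the diagonal.

Let $Y$ be a local compactum with an exhaustion $(K_i)$. The restrictions
$C^*(K_{i+1})\to C^*(K_i)$ are surjective, and we claim that $C^*(Y)=\lim C^*(K_i)$.
The map from left to right is injective because the interiors of the $K_i$ cover $Y$.
Since $K_i$ is closed, a function on $K_i^{k+1}$ vanishing near the diagonal retains this
property when extended by zero to $K_{i+1}^{k+1}$. Hence the terms of a thread can be
represented, one after another, by functions that extend each other. This proves the claim.

Theorem \ref{milnor} now gives Petkova's sequence
\[0\to q^1H^{n-1}(Y)\to H^n(Y)\to qH^n(Y)\to0.\]
It is natural in $Y$, since for any map the exhaustion of the target can be chosen to
contain, term by term, the image of that of the source.
Embed $X$ in the Hilbert cube. Its open neighborhoods $W$ are local compacta and form an
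expansion. The direct limit of the sequences for the $W$ maps to the sequence for $X$, and
this is \eqref{ladder} with $E=E'=H^n(X)$.
\end{proof}

For (b), fix a compact $K\subset X$ such that $X\setminus K$ is an ANR. We may assume that
$K\ne\emptyset$. Embed $X$ as a closed subset in a convex subset $M$ of a normed space.
Let $W$ range over the open neighborhoods of $X$ in $M$, and $L$ over the compacta with
$K\subset L\subset X$. Put $L_i=\{x\in M\mid d(x,L)<2^{-i}\}$. Writing $S$ for the singular
chain complex, consider the towers
\[B^L_i=S(M)\big/S(L_i),\qquad C^L_i=S(M)\big/\big(S(X)+S(L_i)\big).\]
Their bonding maps are surjective, and they form direct systems with respect to $L$.

\begin{lemma}\label{interchange}
The projections $B^L_i\to C^L_i$ induce an isomorphism of chain complexes
$\colim_L\lim B^L\to\colim_L\lim C^L$.
\end{lemma}

\begin{proof}
Their kernels $D^L_i=S(X)/S(X\cap L_i)$ form a tower of surjections. So the sequence
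$0\to\lim D^L\to\lim B^L\to\lim C^L\to0$ is exact, and we must show that
$\colim_L\lim D^L=0$. An element of $\lim D^L$ is represented by chains $c_i\in S(X)$ with
$c_{i+1}-c_i\in S(X\cap L_i)$. Let $L'\subset X$ be the union of $L$ and the supports of
$c_1$ and of all the $c_{i+1}-c_i$. These supports are compact, and every neighborhood of $L$
contains all but finitely many of them, so $L'$ is compact. Each $c_i$ lies in $S(L')$, so
our element vanishes in $\lim D^{L'}$.
\end{proof}

Each $W$ contains $L_i$ for large $i$. Hence the projections $C^L_i\to S(M)/S(W)$ define a
pro-morphism $\theta\colon\big(H_*(C^L_i)\big)_i\to\big(H_*(M,W)\big)_W$, which is compatible
with enlarging $L$.

\begin{lemma}\label{push}
For every $L$, the pro-morphism $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
The set $X\setminus L$ is an ANR and is closed in $M\setminus L$. So there is a retraction
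$r\colon O\to X\setminus L$ of an open set $O\subset M\setminus L$. Shrinking $O$, we may assume
that $\|r(x)-x\|<d(x,L)$. Choose a continuous $\varphi\colon M\setminus L\to[0,1]$ with support
in $O$ and equal to $1$ on an open neighborhood $N$ of $X\setminus L$. For $t\in[0,1]$ put
\[h_t(x)=x+t\varphi(x)\big(r(x)-x\big)\ \text{ for }x\in O,\qquad
h_t(x)=x\ \text{ for }x\in M\setminus O.\]
Since $\|h_t(x)-x\|\le d(x,L)$, this is a continuous homotopy $M\to M$, and
\[h_0=\id,\qquad h_t|_X=\id,\qquad h_t(L_{i+1})\subset L_i,\qquad h_1(N)\subset X.\]

The set $U_i=N\cup L_{i+1}$ is an open neighborhood of $X$. By the theorem on small simplices
\cite[Proposition 2.21]{Ha}, the inclusion of $S(N)+S(L_{i+1})+S(X)$ in $S(U_i)$ is a homology
isomorphism. The map $h_1$ sends this subcomplex into $S(X)+S(L_i)$, so it induces
homomorphisms $\rho_i\colon H_*(M,U_i)\to H_*(C^L_i)$. They commute with the bonding maps and
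thus define a pro-morphism $\rho$ in the direction opposite to $\theta$.

The composite $H_*(C^L_{i+1})\to H_*(M,U_i)\to H_*(C^L_i)$ is induced by $h_1$. It equals the
bonding map, because the prism operator of $h_t$ sends $S(X)+S(L_{i+1})$ into $S(X)+S(L_i)$.
So $\rho\theta=\id$.

Given $W$, choose $i$ with $L_i\subset W$. The composite
$H_*(M,U_i)\to H_*(C^L_i)\to H_*(M,W)$ is also induced by $h_1$. The set
$W'=\{x\in U_i\mid h_t(x)\in W\text{ for all }t\}$ is an open neighborhood of $X$, and
$h_1\colon(M,W')\to(M,W)$ is homotopic to the inclusion. So $\theta\rho=\id$.
\end{proof}

\begin{proof}[Proof of (b)]
The homology of a base point in $K$ splits off from all the groups involved. On this summand
$\tau$ is the identity and $\derlim$ vanishes, so we may use reduced homology. As $M$ is
contractible, $H_{n+1}(B^L_i)=\tilde H_n(L_i)$ and $H_{n+1}(M,W)=\tilde H_n(W)$.
The $L_i$ form an expansion of $L$, and the $W$ form one of $X$. Thus Lemma \ref{push} gives
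the first assertion of (b), and for $k=0,1$ we have
\[\Lim^kH_{n+1}(B^L_i)=q^k\tilde H_n(L),\qquad \Lim^kH_{n+1}(C^L_i)\simeq q^k\tilde H_n(X).\]
Under these identifications, $B^L\to C^L$ induces the same maps as the inclusion $L\subset X$.
Apply Theorem \ref{milnor} in degree $n+1$ to $B^L\to C^L$ and pass to the direct limit over
$L$. The result is \eqref{ladder}, whose middle arrow is an isomorphism by
Lemma \ref{interchange}.
\end{proof}

\subsection{Finitely generated derived limit}\label{derived}

\begin{lemma}\label{fg}
For a tower $G$, the natural map $\derlimfg G\to\derlim G$ is injective. Its image is the
union of the images of $\derlim F$ over all pro-morphisms $F\to G$ with $F$ of finite type.
\end{lemma}

In particular, the subgroup $\derlimfg G$ is invariant under pro-isomorphisms.

\begin{proof}
Let $F\subset G$ be a subtower with finitely generated terms, and let $(x_i)\in\prod F_i$ be
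trivial in $\derlim G$, say $x_i=g_i-pg_{i+1}$. Then the groups $F_i+\Z g_i$ form another such
subtower, and $(x_i)$ is trivial in its $\derlim$. For the second assertion, we may assume
that $F$ is a tower of finitely generated groups and that $F\to G$ is levelwise. Then the
morphism factors through its image, which is a subtower with finitely generated terms.
\end{proof}

Let $\Zh=\lim\Z/m$ be the group of profinite integers, and put $V=\Zh/\Z$. The group $V$ is
torsion-free, hence flat. Indeed, if $x\in\Zh$ and $mx\in\Z$ with $m>0$, then reduction modulo
$m$ shows that $mx=ml$ for an integer $l$, and $x=l$ because $\Zh$ is torsion-free.

\begin{lemma}\label{key}
Let $G$ be a tower, and let $F^\alpha\to G$ be a family of pro-morphisms with each $F^\alpha$
of finite type. Suppose that every element of $\lim(G\otimes V)$ comes from some
$\lim(F^\alpha\otimes V)$. Then the union $I$ of the images of the groups $\derlim F^\alpha$
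in $\derlim G$ equals $\derlimfg G$.
\end{lemma}

\begin{proof}
We may assume that the $F^\alpha$ are towers and that the morphisms are levelwise.
Since $V$ is flat, the sequence $0\to T\to T\otimes\Zh\to T\otimes V\to0$ is exact for every
tower $T$. It gives an exact sequence, natural in $T$,
\begin{equation}\label{bockstein}
\lim(T\otimes V)\xrightarrow{\ \delta_T\ }\derlim T\longrightarrow\derlim(T\otimes\Zh).
\end{equation}
If the $T_i$ are finitely generated, then $T\otimes\Zh$ is a tower of compact Hausdorff groups
and continuous maps. Its $\derlim$ vanishes, because the image of $\Delta$ is compact and
contains the dense subgroup $\bigoplus_i T_i\otimes\Zh$. So in this case $\delta_T$ is
surjective.

Applying this to the subtowers $T\subset G$ with finitely generated terms, we get
$\derlimfg G\subset\im\delta_G$. The hypothesis and the naturality of $\delta$ give
$\im\delta_G\subset I$. Finally, $I\subset\derlimfg G$ by Lemma \ref{fg}.
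\end{proof}

\subsection{Kernel of \texorpdfstring{$\tau$}{tau}}\label{kernel}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{four} with integer coefficients, $\tau$ is surjective and its kernel is the
cokernel of the map $p^1H\to q^1H=\derlim G$. Here $G$ is a tower pro-isomorphic to
$\big(H_{n+1}(P_\beta)\big)$ in case (1), and to $\big(H^{n-1}(K_\alpha)\big)$ in case (2).
It remains to show that the image of this map is $\derlimfg G$. We apply Lemma \ref{key}.

(1) For a compact $L\subset X$, let $F^L$ be the $(n+1)$st homology of an expansion of $L$ by
a sequence of compact polyhedra. It is of finite type, and the inclusion induces
$F^L\to G$. The image of $p^1H_{n+1}(X)$ is the union of the images of the $\derlim F^L$.
Since $V$ is flat, $H_{n+1}(\,\cdot\,;V)=H_{n+1}(\,\cdot\,)\otimes V$. So the hypothesis of
Lemma \ref{key} says that $\tau_{n+1}$ is surjective with coefficients in $V$, which holds by
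Theorem \ref{four}(b).

(2) For an open neighborhood $W$ of $X$ in the Hilbert cube, let $F^W$ be the inverse system
of the groups $H^{n-1}(K)$ over all compact $K\subset W$. It is of finite type, since $W$ has
an exhaustion by finite unions of basic closed boxes, and such a union is the product of a
compact polyhedron and a Hilbert cube. Restriction gives $F^W\to G$, and the image of
$p^1H^{n-1}(X)$ is the union of the images of the $\derlim F^W$. For a compactum $K$ we have
$H^{n-1}(K;V)=H^{n-1}(K)\otimes V$, since this holds for finite nerves and passes to the
direct limit. So the hypothesis of Lemma \ref{key} says that $\tau^{n-1}$ is surjective with
coefficients in $V$, which holds by Theorem \ref{four}(a).
\end{proof}

\begin{remark}
The map $p^1H\to q^1H$ is injective by Theorem \ref{four}. So the proof also gives the
isomorphisms $p^1H_{n+1}(X)\simeq\derlimfg G$ in case (1) and
$p^1H^{n-1}(X)\simeq\derlimfg G$ in case (2), which accompany the theorem in
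\cite[\S\S3.6--3.7]{M1}. It shows moreover that $\derlimfg G=\im\delta_G$ in both cases.
By \eqref{bockstein}, the kernel can therefore be described with no reference to subtowers:
\[\ker\tau\simeq\im\big(\derlim G\to\derlim(G\otimes\Zh)\big).\]
\end{remark}

\end{document}
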